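\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\upshape(\alph*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title{On the number of automorphisms of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

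\begin{abstract}
We count automorphisms of complex K3 surfaces by entropy. Up to conjugacy of the action on cohomology, the number of those with positive entropy at most $\log T$ is $\frac{19}{2}\li(T^{20})$, with a power saving error term. Almost all of them live on non-projective surfaces, whose Picard number is $0$ with probability $10/19$ and $2$ with probability $9/19$. We prove the corresponding asymptotic formula for every deformation class of compact hyperk\"ahler manifolds with second Betti number at least $5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
Automorphisms of K3 surfaces with positive entropy are the counterparts, in complex dimension two, of pseudo-Anosov maps; see Cantat \cite{Cantat} and McMullen \cite{McM}. For pseudo-Anosov maps the basic counting problem was solved by Eskin--Mirzakhani \cite{EM}, who found the asymptotic number of conjugacy classes of bounded entropy. Here we solve that problem for K3 surfaces, and we describe what a typical automorphism looks like.

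K3 surfaces are not assumed to be projective. For an automorphism $f$ of a K3 surface $X$, let $\lambda(f)$ be the spectral radius of $f^*$ on $H^2(X,\Z)$, and let $\delta(f)$ be its eigenvalue on $H^{2,0}(X)$. The topological entropy of $f$ is $\log\lambda(f)$. The lattice $H^2(X,\Z)$ is isometric to the even unimodular lattice $\Lambda$ of signature $(3,19)$, so $f^*$ determines a conjugacy class in $\Or(\Lambda)$, which we call the \emph{type} of $f$. We write $\li(x)=\int_2^x du/\log u$.

\begin{theorem}\label{thm:K3}
There exists $c>0$ such that the number of types of automorphisms $f$ of K3 surfaces with $1<\lambda(f)\leq T$ is
$$
\tfrac{19}{2}\li(T^{20})+O(T^{20-c}).
$$
Only $O(T^{20-c})$ of these types occur on a projective K3 surface.
\end{theorem}\noindent
Earlier work has concentrated on existence. McMullen \cite{McM} showed how to build automorphisms from Salem numbers by means of the Torelli theorem. The polynomials and the Salem numbers that occur were studied by Gross--McMullen \cite{GM}, Bayer-Fluckiger--Taelman \cite{BT}, and Takada \cite{Takada}, among others. It is also known that only countably many K3 surfaces of Picard number $0$ have an automorphism of infinite order; see \cite{McM,Oguiso}. We are not aware of an earlier determination of even the exponent in Theorem \ref{thm:K3}.

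For almost all types the number $\delta(f)$ is not a root of unity. The pair $(X,f)$ then has no moduli, and one can count the pairs themselves. Let $\cP(T)$ be the set of isomorphism classes of pairs $(X,f)$ for which $\lambda(f)\leq T$ and $\delta(f)$ is not a root of unity.

\begin{theorem}\label{thm:pairs}
There exists $c>0$ such that, up to errors $O(T^{20-c})$:
\begin{enumerate}
\item the set $\cP(T)$ has $19\li(T^{20})$ elements;
\item for $10\li(T^{20})$ of them, $X$ has Picard number $0$ and $\lambda(f)$ has degree $22$;
\item for $9\li(T^{20})$ of them, $X$ has Picard number $2$ and $\lambda(f)$ has degree $20$;
\item for $\frac{\ell}{2\pi}\cdot19\li(T^{20})$ of them, $\delta(f)$ lies in any given arc of length $\ell$ on the unit circle.
\end{enumerate}
\end{theorem}\noindent
Thus a positive proportion of the automorphisms have reducible characteristic polynomial. In neither of the families (b) and (c) is $\delta(f)=e^{i\theta}$ equidistributed: the two densities are proportional to $19\pm\sin(19\theta)/\sin\theta$, and the oscillating terms cancel.

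Theorem \ref{thm:K3} is a special case of the following result. By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. Fix such a manifold $X_0$, and let $\Gamma$ be its monodromy group on $H^2(X_0,\Z)$. By parallel transport, an automorphism $f$ of a manifold deformation equivalent to $X_0$ determines a conjugacy class in $\Gamma$. We again call it the type of $f$, and write $\lambda(f)$ for its spectral radius.

\begin{theorem}\label{thm:HK}
Suppose that $b=b_2(X_0)$ is at least $5$. Put $C=(b-2)/2$ if $b$ is even and all elements of $\Gamma$ have determinant $1$, and $C=(b-3)/2$ otherwise. Then there exists $c>0$ such that the number of types with $1<\lambda\leq T$ is
$$
C\li(T^{b-2})+O(T^{b-2-c}).
$$
Only $O(T^{b-2-c})$ of them occur on a projective manifold.
\end{theorem}\noindent
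For example, the main term is $10\li(T^{21})$ for deformations of Hilbert schemes of $n\geq2$ points on a K3 surface, and $2\li(T^5)$ for deformations of generalised Kummer varieties of dimension at least $4$.

All three results will be deduced from Theorem \ref{thm:lattice}, a prime geodesic theorem for arithmetic subgroups of $\Or(3,b-3)$. Its closest relatives are the theorems of Sarnak \cite{Sarnak} for $\SL_2(\Z)$, of Deitmar--Hoffmann \cite{DH} for $\SL_3(\Z)$, and of Deitmar--Pavey \cite{DP} for cocompact lattices in $\SL_4(\R)$. As in those papers, the objects to be counted have infinite automorphism groups, and it is easier to count each of them with a weight, the covolume of that group. In arithmetic terms, one sums class numbers times regulators. The weights can be removed afterwards, because the regulator is almost always $\log\lambda$.

The weighted count follows the method of Margulis \cite{Margulis}, which combines a closing lemma with mixing; see also \cite{MMO}. In our situation the quotient is non-compact and of higher rank, and many conjugacy classes preserve a proper sublattice, so that their centralisers may be large. We deal with the first difficulty in Section \ref{sec:space}, by an estimate that does not involve the injectivity radius. The second is dealt with in Section \ref{sec:salem}. The smaller set of types that occur on projective surfaces is not counted asymptotically in this paper; we discuss it in Section \ref{sec:proj}.

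\section{Isometries of Salem type}\label{sec:salem}\noindent
This section sets up the notation and collects the arithmetic properties of the isometries that we will count.

\subsection*{Notation}
Let $\Lambda$ be a lattice of rank $b\geq5$ with a $\Z$-valued symmetric bilinear form $(\cdot,\cdot)$ of signature $(3,b-3)$. Put $d=b-2$ and $V=\R\otimes\Lambda$. Let $\Lambda^*$ be the dual lattice, and $n_0=(\Lambda^*:\Lambda)$. Let $\Or^+(V)$ be the group of isometries that preserve the orientation of positive definite $3$-spaces, and let $G^0$ be its identity component. We fix a subgroup $\Gamma$ of finite index in $\Or(\Lambda)\cap\Or^+(V)$, and put
$$
G=\Gamma G^0,\qquad r=(G:G^0)=\#\det(\Gamma)\in\{1,2\},\qquad D=\dim G.
$$
The centraliser of $\gamma$ in $\Gamma$ is denoted by $\Gamma_\gamma$. Implied constants may depend on $\Lambda$ and $\Gamma$, and so may the positive constant $c$, whose value can change between occurrences.

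Fix an orthogonal decomposition $V=U\oplus W$ with $W=P\oplus N$, where $P$ is a positive definite plane, $N$ is negative definite of dimension $b-4$, and $U$ has a basis of isotropic vectors $e_+,e_-$ with $(e_+,e_-)=1$. Let $\iota$ be the involution that interchanges $e_+$ and $e_-$ and acts as $1$ on $P$ and as $-1$ on $N$. Then $|v|^2=(v,\iota v)$ defines a Euclidean norm with $|(v,w)|\leq|v|\,|w|$. We write $\|\cdot\|$ for the operator norm, and
$$
\cO_\eps=\{u\in G:\|u-1\|\leq\eps,\ \|u^{-1}-1\|\leq\eps\}.
$$
For $\eps\leq1$ one has $\cO_{\eps/3}\cO_{\eps/3}\subset\cO_\eps$.

Let $a_t$ multiply $e_\pm$ by $e^{\pm t}$ and fix $W$, and let $A=\{a_t:t\in\R\}$. The subgroup $L$ of $G$ that stabilises each of $\R e_+$, $\R e_-$, and $P$ is a product $A\times K$, where $K=G\cap(\{\pm1_U\}\times\Or(P)\times\Or(N))$. For an element of $K$, the sign on $U$ equals the determinant on $P$. The subgroup $M$ on which this sign is $1$ has index $2$ in $K$. It equals $\SO(P)\times\Or(N)$ if $r=2$, and $\SO(P)\times\SO(N)$ if $r=1$. We give $K$ the Haar measure $dm$ of total mass $1$, and $L$ the measure $dt\,dm$. We fix a Haar measure on $G$, and let $\nu$ be the quotient measure on $G/L$.

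We say that $\gamma\in\Gamma$ is of \emph{Salem type} if
\begin{equation}\label{eq:normal}
\gamma=ga_tmg^{-1}\qquad\text{with }g\in G,\ t>0,\ m\in M.
\end{equation}
We then put $\lambda(\gamma)=e^t$, and let $\theta(\gamma)=\theta(m)\in[0,\pi]$ be the angle of the rotation $m|_P$. The angle is well-defined, since the real subspace of $W$ belonging to the eigenvalues $e^{\pm i\theta}$ is the only such subspace that is not negative definite.

For $m\in\Or(W)$, let $\Delta(m)$ be the discriminant of the characteristic polynomial of $m$ multiplied by $\prod_n\det\Phi_n(m)$, where $\Phi_n$ runs over the cyclotomic polynomials with $n\geq3$ of degree at most $b$. Each connected component of $\Or(W)$ is Zariski dense in the set of isometries of the same determinant, so $\Delta$ vanishes identically on none of them. Nor does it vanish identically on a component of $M$. By the standard estimate for sublevel sets of real analytic functions, we have
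\begin{equation}\label{eq:sublevel}
\vol\{m:|\Delta(m)|\leq\eta\}\ll\eta^c,
\end{equation}
both in $M$ and in any fixed compact subset of $\Or(W)$. For $\gamma$ as in \eqref{eq:normal} we put $\Delta(\gamma)=\Delta(m)$, and we call $\gamma$ \emph{generic} if $\Delta(\gamma)\neq0$.

\subsection*{The cyclotomic sublattice}
Part (a) of the next lemma is well known; cf.\ \cite[\S3]{McM}.

\begin{lemma}\label{lem:structure}
Let $\gamma$ be as in \eqref{eq:normal}, and let $S$ be the minimal polynomial of $\lambda(\gamma)$.
\begin{enumerate}
\item There is a $\gamma$-stable orthogonal decomposition $\Q\otimes\Lambda=V_S\oplus V_C$ such that $\gamma$ has characteristic polynomial $S$ on $V_S$ and finite order on $V_C$.
\item If $\gamma$ is generic, then $V_C=\ker(\gamma^2-1)\subset gN$. The dimension of $V_C$ is $1$ if $b$ is odd, and $1-\det\gamma$ if $b$ is even.
\item If $\gamma$ is generic, then the coset $gL$ is determined by $\gamma$. In particular, $\Gamma_\gamma\subset gLg^{-1}$.
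\end{enumerate}
\end{lemma}
\begin{proof}
The only eigenvalues of $\gamma$ off the unit circle are $\lambda^{\pm1}$, and they are simple. As $\lambda$ is an algebraic unit, $\lambda^{-1}$ is a root of $S$. The remaining factors of the characteristic polynomial are cyclotomic by Kronecker's theorem. Since $\gamma$ is semisimple, and both sets of eigenvalues are closed under inversion, this gives (a).

Let $\gamma$ be generic. Then its eigenvalues are simple, and the only roots of unity among them are $\pm1$. The rotation $m|_P$ is not $\pm1$, so $V_C\subset gN$. The other eigenvalues come in inverse pairs, which gives the dimension. Finally, an $m$-stable subspace of $W$ is the sum of its intersections with $P$ and $N$, so $P$ is the only $m$-stable positive plane in $W$. Hence $\gamma$ determines $g\R e_+$, $g\R e_-$, and $gP$.
\end{proof}\noindent
The proof of (c) does not use that $\gamma$ lies in $\Gamma$. We write $\Lambda_C=\Lambda\cap V_C$.

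\begin{lemma}\label{lem:short}
Let $\gamma$ be of Salem type, let $T\geq1$, and let $x\in G$ satisfy $\|x^{-1}\gamma x\|\leq2T$. Then every $v\in\Lambda$ with $|x^{-1}v|<(2T)^{-3}$ is isotropic and lies in $\Lambda_C$. If $\gamma$ is generic, then $v=0$.
\end{lemma}
\begin{proof}
We have $|x^{-1}\gamma^iv|<1$ for $0\leq i\leq3$, so the integers $(\gamma^iv,\gamma^jv)$ vanish for $0\leq i,j\leq3$. These four vectors therefore span a totally isotropic subspace $I$. It has dimension at most $3$, so they are linearly dependent and $I$ is $\gamma$-stable. The space $V_S$ is irreducible and non-degenerate, whence $I\subset V_C$. For generic $\gamma$ the space $V_C$ is definite.
\end{proof}\noindent
When $\gamma$ is not generic, we have to choose $g$ with some care. The argument for part (a) below is modelled on that of Kazhdan--Margulis \cite{KM}.

\begin{lemma}\label{lem:thick}
There exists $\eps_1\in(0,1)$, depending only on $\Lambda$, such that for every $\gamma$ of Salem type one can choose $g$ in \eqref{eq:normal} with:
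\begin{enumerate}
\item $|g^{-1}v|\geq\frac12$ for all non-zero $v\in\Lambda_C$;
\item $\Gamma_\gamma\cap g\cO_{\eps_1}g^{-1}=\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any $g$, and put $\Lambda'=g^{-1}\Lambda_C$. Its real span $V'\subset W$ is the kernel of a polynomial in $m$, and $\iota$ commutes with $m$, so $V'$ is $\iota$-stable. Suppose that the minimal length $\mu$ of a non-zero vector of $\Lambda'$ is less than $\frac12$. Let $I$ be the real span of the vectors of $\Lambda'$ of length less than $1$. It is totally isotropic, and it is $m$-stable because $m$ preserves lengths. The spaces $I$, $\iota I$, and $(I+\iota I)^\perp$ give a decomposition of $V$ that is orthogonal for the Euclidean norm. Let $y$ act on them by $2$, $\frac12$, and $1$, respectively. Then $y$ lies in $G^0$ and commutes with $a_tm$. Replacing $g$ by $gy^{-1}$ replaces $\Lambda'$ by $y\Lambda'$, whose minimum is at least $\min\{2\mu,\frac12\}$. After finitely many such steps (a) holds.

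Now let $h\in\Gamma_\gamma\cap g\cO_{\eps_1}g^{-1}$. For small $\eps_1$ the characteristic polynomial of $h$, being integral, equals that of the identity, so $h$ is unipotent. On $V_S$ it lies in the field generated by $\gamma$, and therefore acts trivially. Hence $(h-1)\Lambda\subset\Lambda_C$. The orthogonal projection to $V_C$ maps $\Lambda^*$ onto $\Lambda_C^*$, so
$$
n_0(h-1)\Lambda_C^*\subset\Lambda_C.
$$
The lattice $g^{-1}\Lambda_C^*$ is the image under $\iota$ of the Euclidean dual of $\Lambda'$. By (a) and Mahler's transference theorem, it contains a basis of $V'$ consisting of vectors of length $O(1)$. If $\eps_1$ is small enough, then $n_0(g^{-1}hg-1)$ maps these to vectors of $\Lambda'$ of length less than $\frac12$, that is, to $0$. So $h=1$.
\end{proof}

\subsection*{Regulators}
For generic $\gamma$ we define the \emph{regulator}
$$
R(\gamma)=\vol(g^{-1}\Gamma_\gamma g\backslash L).
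$$
If the projection $g^{-1}\Gamma_\gamma g\to A$ has kernel of order $w$ and image generated by $a_{t_0}$, with $t_0>0$, then $R(\gamma)=t_0/w$. Finite subgroups of $\mathrm{GL}_b(\Z)$ have bounded order, and a spectral radius greater than $1$ of an element of that group is bounded away from $1$. Therefore
\begin{equation}\label{eq:reg}
1\ll R(\gamma)\leq\log\lambda(\gamma).
\end{equation}
We call $\gamma$ \emph{$k$-special} if $\Lambda_C$ contains a non-zero vector $v$ with $|(v,v)|\leq k$.

\begin{lemma}\label{lem:cyclic}
There exists $k_0$, depending only on $\Lambda$, such that if $\gamma$ is generic and not $k_0$-special, then $\Gamma_\gamma$ is generated by an element $\gamma_0$ of Salem type, and $R(\gamma)=\log\lambda(\gamma_0)$.
\end{lemma}
\begin{proof}
Suppose that $h\in\Gamma_\gamma$ is non-trivial of finite order. On $V_S$ it acts as a root of unity of the real field $\Q(\lambda)$, so as $\pm1$. The sign is $+1$, because $\R\otimes V_S$ contains a positive $3$-space and $h\in\Or^+(V)$. On each eigenline of $\gamma$ in $V_C$ it also acts as $\pm1$. So $\Lambda_1=\Lambda\cap\ker(h+1)$ is definite of rank $1$ or $2$, and the orthogonal projection onto its span is $(1-h)/2$. It follows that $2n_0\Lambda_1^*\subset\Lambda_1$. Thus $\Lambda_1$ has bounded discriminant, and by Minkowski's theorem it contains a non-zero vector of bounded square. For large $k_0$ this is excluded.

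Hence $g^{-1}\Gamma_\gamma g$ injects into $A$, and is infinite cyclic. A generator commutes with the rotation $m|_P\neq\pm1$, so it lies in $AM$. One of the two generators has positive $A$-component.
\end{proof}

\section{Volumes}\label{sec:vol}\noindent
We next study subsets of $G$ that consist of elements of the shape \eqref{eq:normal}. The first step is a closing lemma, which is uniform in $t$.

\begin{lemma}\label{lem:closing}
Let $g$ lie in a fixed compact subset of $G$, let $t\geq1$ and $m\in M$, and let $h\in\cO_\eps\, ga_tmg^{-1}\cO_\eps$ with $\eps$ sufficiently small.
\begin{enumerate}
\item One has $h=g'a_{t'}m'g'^{-1}$ with $g'\in G$ and $m'\in\Or(W)$, where $\|g'-g\|$, $|t'-t|$, and $\|m'-m\|$ are $O(\eps)$.
\item If $|\Delta(m)|\geq\eta$, where $\eta\leq1$ and $\eps/\eta$ is sufficiently small, then the same holds with $m'\in M$ and with $O(\eps/\eta)$ in place of $O(\eps)$.
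\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=u_1ga_tmg^{-1}u_2$. Conjugation by $u_1g$ reduces us to the case $g=1$ and $h=a_tmu$, with $u=1+O(\eps)$.

Use $z\in\R e_-\oplus W$ as a coordinate for the line through $e_++z$. On the unit ball, $u$ moves points by $O(\eps)$, while $a_tm$ multiplies lengths by at most $e^{-1}$. So $h$ maps a ball of radius $O(\eps)$ around $0$ into itself, and has a fixed point there. The corresponding eigenvalue is $e^{t'}$ with $t'=t+O(\eps)$, and in particular the fixed line is isotropic. In the same way, $h^{-1}$ fixes an isotropic line within $O(\eps)$ of $\R e_-$. Choose $y=1+O(\eps)$ in $G$ that maps $\R e_+$ and $\R e_-$ to these two lines. Then
$$
a_tm\,uy=y\,a_{t'}m'
$$
for some $m'\in\Or(W)$. The $W\times W$ block of this identity reads $m(1+O(\eps))=(1+O(\eps))m'$, which proves (a).

In the situation of (b), the eigenvalues of $m$ are at mutual distance $\gg\eta$. As $m$ is a Euclidean isometry, its resolvent is $O(1/\eta)$ on suitable circles of radius $\asymp\eta$ around $e^{\pm i\theta(m)}$. On these circles the resolvent of $m'$ differs from that of $m$ by $O(\eps/\eta^2)$. Integrating, we obtain a real $m'$-stable plane $P'$ within $O(\eps/\eta)$ of $P$. Choose $y'=1+O(\eps/\eta)$ in $\Or(W)$ with $y'P=P'$. Then $y'^{-1}m'y'$ lies in $\Or(P)\times\Or(N)$ and is within $O(\eps/\eta)$ of $m$, so it lies in $M$.
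\end{proof}\noindent
Recall that if $H$ is a reductive subgroup of $G$, then the conjugation map $G\times^HH\to G$, $(g,h)\mapsto ghg^{-1}$, has Jacobian $|\det(1-\Ad h)|$, the determinant being taken on $\operatorname{Lie}G/\operatorname{Lie}H$. We identify $\operatorname{Lie}G$ with $\bigwedge^2V$.

\begin{lemma}\label{lem:upper}
Let $\eps$ be sufficiently small, let $\eps\leq\eta\ll1$, and let $B$ be the set of all $ga_tmg^{-1}$ with $g\in\cO_1$, $0\leq t\leq\log T$, $m\in M$, and $|\Delta(m)|\leq\eta$. Then $\vol(\cO_\eps B\cO_\eps)\ll1+\eta^cT^d$.
\end{lemma}
\begin{proof}
The elements with $t\leq1$ contribute $O(1)$. To the others we apply Lemma \ref{lem:closing}(a). It produces $g'$ and $m'$ in fixed compact sets, with $|\Delta(m')|\ll\eta$ and $0\leq t'\leq\log T+1$. Let $H$ be the stabiliser of the two lines $\R e_\pm$. Conjugation by $H$ changes neither $t'$ nor $\Delta(m')$, so after enlarging the compact set for $m'$ we may take $g'$ in finitely many fixed local sections of $G\to G/H$. The Jacobian is a determinant on $U\otimes W$, and is $O(e^{dt'})$. The lemma now follows from \eqref{eq:sublevel}.
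\end{proof}\noindent
For small $\rho$, let $\Omega_\rho$ be the exponential of the closed ball of radius $\rho$ in the complement $(U\otimes W)\oplus(P\otimes N)$ of $\operatorname{Lie}L$. It injects into $G/L$, and we write $\nu_\rho$ for the measure of its image. For a compact interval $I\subset[1,\infty)$, and a compact set $E\subset M$ that is stable under conjugation by $K$ and on which $\Delta$ does not vanish, put
$$
B(\rho,I,E)=\{ga_tmg^{-1}:g\in\Omega_\rho,\ t\in I,\ m\in E\}.
$$
By the proof of Lemma \ref{lem:structure}(c), this parametrisation is injective. The Jacobian formula with $H=L$ gives
\begin{equation}\label{eq:volume}
\vol B(\rho,I,E)=\nu_\rho\int_I\int_Ee^{dt}\bigl(1+O(e^{-t})\bigr)j(m)\,dm\,dt,
\end{equation}
where $j(m)=|\det(1-e^{i\theta(m)}m|_N)|^2$ is the contribution of $P\otimes N$.

For $s\in\det(\Gamma)$ and $0\leq\alpha\leq\beta\leq\pi$, define
$$
C_s(\alpha,\beta)=\frac1{2\pi r}\int_\alpha^\beta\Bigl(b-3+(-1)^bs\,\frac{\sin((b-3)\theta)}{\sin\theta}\Bigr)d\theta.
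$$

\begin{lemma}\label{lem:constant}
The integral of $j$ over the set of $m\in M$ with $\det m=s$ and $\theta(m)\in[\alpha,\beta]$ is $C_s(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Put $n=b-4$, and let $\chi_p$ be the character of $\Or(N)$ on $\bigwedge^pN$. The characters $\chi_0,\dots,\chi_n$ are real, irreducible, and distinct, and $\chi_p\cdot\det=\chi_{n-p}$. The mean of $\chi_p\chi_q$ over the component of determinant $s$ is the mean of $(1+s\det)\chi_p\chi_q$ over $\Or(N)$, which is $\delta_{p,q}+s\,\delta_{p+q,n}$. For fixed $\theta$, the mean of $j=\sum_{p,q}(-1)^{p+q}e^{i(p-q)\theta}\chi_p\chi_q$ is therefore
$$
n+1+(-1)^ns\,\frac{\sin((n+1)\theta)}{\sin\theta}.
$$
The elements of $M$ of determinant $s$ have measure $1/(2r)$, and $\theta$ is uniformly distributed on $[0,\pi]$.
\end{proof}

\section{The space of lattices}\label{sec:space}\noindent
The purpose of this section is to prove Proposition \ref{prop:trace}, which converts volumes into numbers of conjugacy classes. Let $\cX=\Gamma\backslash G$. For $T\geq2$, let $\cX_T$ be the set of $\Gamma x\in\cX$ such that $|x^{-1}v|\geq(2T)^{-3}$ for all non-zero $v\in\Lambda$.

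\begin{lemma}\label{lem:reduction}
Let $0<\eps\leq1$, and fix $k\geq1$.
\begin{enumerate}
\item The set $\cX_T$ is covered by $O(\eps^{-D}(\log T)^3)$ sets of the form $\Gamma x\cO_{\eps/3}$.
\item One has $\vol(\cX\setminus\cX_T)\ll T^{-1}$.
\item The set of $\Gamma x$ such that $x^{-1}v\in\Omega_\rho N$ for some $v\in\Lambda$ with $-k\leq(v,v)<0$ has volume $O(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By reduction theory \cite{Borel}, $\cX$ is covered by finitely many sets $\Gamma qA_1\Omega$, where $q$ is rational, $\Omega$ is compact, and $A_1$ is the identity component of the real points of a maximal $\Q$-split torus. This torus has dimension at most $3$. It acts on rational isotropic vectors through characters $\xi_i^{\pm1}$, and the $\xi_i$ are coordinates on $A_1$. The lattice $q^{-1}\Lambda$ contains fixed multiples of these vectors. So if $\Gamma qa\Omega$ meets $\cX_T$, then $|\log\xi_i(a)|\ll\log T$ for all $i$. Hence $\cX_T$ is covered by $O((\log T)^3)$ translates of a fixed compact set, and (a) follows.

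For an integer $n\leq0$, the primitive vectors $v\in\Lambda$ with $(v,v)=n$ form finitely many $\Gamma$-orbits. The stabiliser of $v$ is, up to finite index, $\Or(3,b-4)$ or $\Or(2,b-4)\ltimes\R^d$, so its intersection with $\Gamma$ has finite covolume \cite{BHC}. Unfolding gives
$$
\int_\cX\sum_v\psi(x^{-1}v)\,dx\ll_n\int\psi
$$
for measurable $\psi\geq0$, where the last integral is for the invariant measure on the quadric $(v,v)=n$. Lattice vectors of length less than $1$ are isotropic, and the measure on the cone is homogeneous of degree $d$; this gives (b). For $n<0$, the part of the quadric that lies in $\Omega_\rho N$ is within $O(\rho)$ of a sphere in $N$, which has positive codimension in the quadric; this gives (c).
\end{proof}\noindent
We need one result from harmonic analysis. It combines Cowling's theorems on matrix coefficients \cite{Cowling79} and on the Kunze--Stein phenomenon \cite{Cowling78} with Nevo's transfer principle \cite{Nevo}; see \cite[Ch.~5]{GN}.

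\begin{theorem}\label{thm:gap}
Let $H$ be a connected simple Lie group with finite centre and real rank at least $2$, and let $\Gamma'$ be a lattice in $H$. There exists $\sigma\in(0,1)$ such that for every Borel set $B\subset H$ of finite volume, the operator $\pi(B)\psi(x)=\int_B\psi(xh)\,dh$ has norm $O(\vol(B)^{1-\sigma})$ on the orthogonal complement of the constants in $L^2(\Gamma'\backslash H)$.
\end{theorem}\noindent
The group $G^0$ satisfies these hypotheses and acts transitively on $\cX$. A subset of $G$ is a union of at most two translates of subsets of $G^0$, so the same bound holds on $L^2(\cX)$ for Borel sets $B\subset G$. We fix such a $\sigma$. The operator $\pi(B)$ has the kernel
$$
\mathcal K_B(x,y)=\#\{\gamma\in\Gamma:x^{-1}\gamma y\in B\}.
$$

\begin{proposition}\label{prop:trace}
Let $0<\eps\leq1$, and let $B^-$, $B$, $B^+$ be bounded Borel subsets of $G$ with $\cO_\eps B^-\cO_\eps\subset B$ and $\cO_\eps B\cO_\eps\subset B^+$. Then for every Borel set $Y\subset\cX_T$ one has
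$$
\frac{\vol Y}{\vol\cX}\vol B^--O(\mathcal E)\leq\int_Y\mathcal K_B(x,x)\,dx\leq\frac{\vol Y}{\vol\cX}\vol B^++O(\mathcal E),
$$
where $\mathcal E=\eps^{-D}(\log T)^3(\vol B^+)^{1-\sigma}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:reduction}(a) we can partition $Y$ into $O(\eps^{-D}(\log T)^3)$ Borel sets $Z$, in each of which any two points differ by right multiplication by an element of $\cO_\eps$. We discard those of volume $0$. For $x,y,z\in Z$ one has
$$
\mathcal K_{B^-}(y,z)\leq\mathcal K_B(x,x)\leq\mathcal K_{B^+}(y,z).
$$
Average over $y$ and $z$, and integrate over $x$. This shows that $\int_Z\mathcal K_B(x,x)\,dx$ lies between the two numbers $\langle\pi(B^\pm)1_Z,1_Z\rangle/\vol Z$. Since $\|1_Z\|_2^2=\vol Z$, Theorem \ref{thm:gap} gives
$$
\frac{\langle\pi(B^\pm)1_Z,1_Z\rangle}{\vol Z}=\frac{\vol Z}{\vol\cX}\vol B^\pm+O\bigl((\vol B^+)^{1-\sigma}\bigr).
$$
The error term does not depend on $\vol Z$, and summing over $Z$ completes the proof.
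\end{proof}

\section{Enumerating conjugacy classes}\label{sec:count}\noindent
We can now prove the result on lattices that underlies the theorems of the introduction. A \emph{class} will mean a $\Gamma$-conjugacy class of elements of Salem type.

\begin{theorem}\label{thm:lattice}
Fix $k\geq1$. There exists $c>0$ such that:
\begin{enumerate}
\item for $s\in\det(\Gamma)$ and $0\leq\alpha\leq\beta\leq\pi$, the number of classes with $\lambda\leq T$, determinant $s$, and $\theta\in[\alpha,\beta]$ is $C_s(\alpha,\beta)\li(T^d)+O(T^{d-c})$;
\item the number of classes with $\lambda\leq T$ that are non-generic or $k$-special is $O(T^{d-c})$.
\end{enumerate}
\end{theorem}\noindent
We may assume that $T$ is large and that $k\geq k_0$, with $k_0$ as in Lemma \ref{lem:cyclic}. Put $\eta=T^{-\sigma/(4D)}$. All our applications of Proposition \ref{prop:trace} will have $\eps\geq\eta^3$ and $\vol B^+\ll T^d$. Since $\nu_\eta\gg\eta^D$ and $d\geq3$, the error term then satisfies
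\begin{equation}\label{eq:error}
\mathcal E\ll\nu_\eta T^{d-\sigma}.
\end{equation}
For a Borel set $Y\subset\cX$, grouping the elements of $\Gamma$ into conjugacy classes $[\gamma]$ gives
\begin{equation}\label{eq:unfold}
\int_Y\mathcal K_B(x,x)\,dx=\sum_{[\gamma]}\vol\{\Gamma_\gamma x\in\Gamma_\gamma\backslash G:\Gamma x\in Y,\ x^{-1}\gamma x\in B\}.
\end{equation}

\begin{proposition}\label{prop:upper}
There are $O(T^d)$ classes with $\lambda\leq T$, and $O(T^{d-c})$ of them have $|\Delta|\leq\eta$.
\end{proposition}
\begin{proof}
Let $B$ be as in Lemma \ref{lem:upper}. Let $\gamma$ satisfy $\lambda(\gamma)\leq T$ and $|\Delta(\gamma)|\leq\eta$, and choose $g$ as in Lemma \ref{lem:thick}. For $x\in g\cO_{\eps_1/3}$ we have $x^{-1}\gamma x\in B$ and $\|x^{-1}\gamma x\|\leq2T$, and all non-zero $v\in\Lambda_C$ satisfy $|x^{-1}v|\geq\frac14$. By Lemma \ref{lem:short}, the point $\Gamma x$ lies in $\cX_T$. By Lemma \ref{lem:thick}(b), the set $g\cO_{\eps_1/3}$ injects into $\Gamma_\gamma\backslash G$. So the class of $\gamma$ contributes at least $\vol\cO_{\eps_1/3}$ to \eqref{eq:unfold} with $Y=\cX_T$.

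On the other hand, Proposition \ref{prop:trace} with $\eps=\eta$, $B^-=\emptyset$, and $B^+=\cO_\eps B\cO_\eps$, together with Lemma \ref{lem:upper}, bounds \eqref{eq:unfold} by $O(\eta^cT^d+T^{d-\sigma})$. This proves the second assertion. For the first, repeat the argument with $\max_M|\Delta|$ in place of $\eta$ and with a small constant $\eps$.
\end{proof}\noindent
Fix $s$, $\alpha$, and $\beta$, and put
$$
I=[\tfrac12\log T,\log T],\qquad E=\{m\in M:\det m=s,\ \theta(m)\in[\alpha,\beta],\ |\Delta(m)|\geq\eta\}.
$$
Let $\mathcal F$ be the set of classes that have a representation \eqref{eq:normal} with $t\in I$ and $m\in E$. All of them are generic.

\begin{proposition}\label{prop:weighted}
One has
$$
\sum_{[\gamma]\in\mathcal F}R(\gamma)=C_s(\alpha,\beta)\frac{T^d}{d}+O(T^{d-c}),
$$
and $O(T^{d-c})$ of the classes in $\mathcal F$ are $k$-special.
\end{proposition}
\begin{proof}
Let $B=B(\eta,I,E)$. Only classes in $\mathcal F$ contribute to \eqref{eq:unfold}. Let $\gamma=ga_tmg^{-1}$ represent such a class. By Lemma \ref{lem:structure}(c), one has $x^{-1}\gamma x\in B$ if and only if $x^{-1}g\in\Omega_\eta L$. The set of these $x$ has volume $\nu_\eta R(\gamma)$ in $\Gamma_\gamma\backslash G$, and by Lemma \ref{lem:short} its image in $\cX$ lies in $\cX_T$. Therefore
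\begin{equation}\label{eq:main}
\int_{\cX_T}\mathcal K_B(x,x)\,dx=\nu_\eta\sum_{[\gamma]\in\mathcal F}R(\gamma).
\end{equation}

Take $\eps=\eta^3$, and let $c_1$ be a large constant. Let $I^+$ and $I^-$ be obtained from $I$ by moving the end points by $c_1\eta^2$ outwards and inwards, respectively. Define $E^+$ and $E^-$ by treating $[\alpha,\beta]$ in the same way, and by replacing the lower bound on $|\Delta|$ by $\eta/2$ and $2\eta$, respectively. Put $B^\pm=B(\eta\pm c_1\eta^2,I^\pm,E^\pm)$. An element of $G$ within $O(\eta^2)$ of $\Omega_\rho$ lies in $\Omega_{\rho+O(\eta^2)}L$, and conjugation by $L$ preserves $t$, $\det$, $\theta$, and $\Delta$. So by Lemma \ref{lem:closing}(b), the sets $B^\pm$ satisfy the hypotheses of Proposition \ref{prop:trace}. From \eqref{eq:sublevel}, \eqref{eq:volume}, and Lemma \ref{lem:constant} we obtain
$$
\vol B^\pm=\nu_\eta\Bigl(C_s(\alpha,\beta)\frac{T^d}{d}+O(T^{d-c})\Bigr).
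$$
The first assertion follows from Proposition \ref{prop:trace} with $Y=\cX_T$, in view of \eqref{eq:error}, \eqref{eq:main}, and Lemma \ref{lem:reduction}(b).

Suppose now that $\gamma$ is $k$-special. Then there is $v\in\Lambda\cap gN$ with $-k\leq(v,v)<0$. If $x^{-1}g\in\Omega_\eta L$, then $x^{-1}v\in\Omega_\eta N$. So the whole contribution of $\gamma$ to \eqref{eq:main} comes from the intersection $Y$ of $\cX_T$ with the set of Lemma \ref{lem:reduction}(c), for $\rho=\eta$. Proposition \ref{prop:trace}, applied to this $Y$, shows that the regulators of the $k$-special classes in $\mathcal F$ add up to $O(\eta T^d+T^{d-\sigma})$. By \eqref{eq:reg}, the same bound holds for their number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
By Proposition \ref{prop:upper}, applied to $T$ and to $T^{1/2}$, all but $O(T^{d-c})$ of the classes in (a) belong to $\mathcal F$. Taking $[\alpha,\beta]=[0,\pi]$ and using Proposition \ref{prop:weighted} for each $s$, we obtain (b).

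If $[\gamma]\in\mathcal F$ is not $k$-special, then by Lemma \ref{lem:cyclic} either $R(\gamma)=\log\lambda(\gamma)$, or $\gamma=\gamma_0^n$ with $\gamma_0$ of Salem type and $2\leq n\ll\log T$. In the second case $\lambda(\gamma_0)\leq T^{1/2}$, so that case accounts for $O(T^{d/2}\log T)$ classes. Both $R$ and $\log\lambda$ are at most $\log T$. Hence Proposition \ref{prop:weighted} gives
$$
\sum_{[\gamma]}\log\lambda(\gamma)=C_s(\alpha,\beta)\frac{T^d}{d}+O(T^{d-c}),
$$
with the sum running over all classes in (a). The derivative of $\li(T^d)$ is $T^{d-1}/\log T$, so (a) follows by partial summation.
\end{proof}

\section{Automorphisms of hyperk\"ahler manifolds}\label{sec:geom}\noindent
It remains to translate Theorem \ref{thm:lattice} into geometry. The passage from isometries to automorphisms is the one used by McMullen \cite{McM}.

Let $X_0$ be a hyperk\"ahler manifold with $b=b_2(X_0)\geq5$. Let $\Lambda=H^2(X_0,\Z)$, with the Beauville--Bogomolov form, which is integral of signature $(3,b-3)$, and let $\Gamma$ be the monodromy group. For $X$ deformation equivalent to $X_0$ we identify $H^2(X,\Z)$ with $\Lambda$ by parallel transport. We use the following facts.
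\begin{enumerate}[label={\upshape(H\arabic*)}]
\item The group $\Gamma$ has finite index in $\Or(\Lambda)\cap\Or^+(V)$, and contains $f^*$ for every automorphism $f$ of $X$ \cite{Verbitsky,Markman,BL}.
\item Every line $\C\omega\subset\C\otimes\Lambda$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$ is $H^{2,0}(X)$ for some such $X$ and some such identification \cite{Huy}.
\item An element of $\Gamma$ that preserves $H^{2,0}(X)$ and maps some K\"ahler class to a K\"ahler class is induced by an automorphism of $X$ \cite[Theorem 1.3]{Markman}.
\item There exists $k$, depending only on $X_0$, such that if $\NS(X)$ contains no $v$ with $-k\leq(v,v)<0$, then the K\"ahler cone of $X$ is a full component of $\{v\in H^{1,1}(X,\R):(v,v)>0\}$ \cite{AV1,AV2}.
\end{enumerate}
For K3 surfaces these facts are classical, with $\Gamma=\Or(\Lambda)\cap\Or^+(V)$ and $k=2$; see \cite[Ch.~7 and 8]{HuyK3}.

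\begin{proposition}\label{prop:dictionary}
Let $k$ be as in {\upshape(H4)}.
\begin{enumerate}
\item If $f$ is an automorphism of $X$ with $\lambda(f)>1$, then $f^*$ is of Salem type, and it acts on $H^{2,0}(X)$ by $e^{\pm i\theta(f^*)}$.
\item If moreover $f^*$ is generic, then $\NS(X)=\Lambda_C$, and $X$ is not projective.
\item Every generic $\gamma\in\Gamma$ that is not $k$-special is induced by an automorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
The isometry $f^*$ rotates the positive plane underlying $H^{2,0}\oplus H^{0,2}$. On $H^{1,1}(X,\R)$, which has signature $(1,b-3)$, it preserves the K\"ahler cone and has spectral radius $\lambda>1$. So it has isotropic eigenvectors there with eigenvalues $\lambda^{\pm1}$, and their orthogonal complement is negative definite. This gives \eqref{eq:normal} with $g\in\Or(V)$. The group $\Or(P)\times\Or(N)$ meets every component of $\Or(V)$, so we can arrange that $g\in G$. This proves (a).

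Let $\gamma$ be generic. The rational vectors orthogonal to $gP$ form a $\gamma$-stable subspace that contains $V_C$ but not $V_S$, and that therefore equals $V_C$. It is negative definite, so it contains no ample class. This proves (b).

For (c), let $\omega\in\C\otimes gP$ be an eigenvector of $\gamma$. Its eigenvalue is not $\pm1$, so $(\omega,\omega)=0$, and (H2) provides a manifold $X$. As we have just seen, $\NS(X)=\Lambda_C$, so (H4) applies. Since $\gamma$ multiplies an isotropic vector of $H^{1,1}(X,\R)$ by $\lambda>0$, it preserves each component of the positive cone. Now apply (H3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:K3} and \ref{thm:HK}]
By Proposition \ref{prop:dictionary} and Theorem \ref{thm:lattice}, the number of types is $\sum_sC_s(0,\pi)\li(T^d)+O(T^{d-c})$, and $O(T^{d-c})$ of them occur on projective manifolds. One has
$$
C_s(0,\pi)=\frac{b-3}{2r}\quad\text{for odd }b,\qquad C_s(0,\pi)=\frac{b-3+s}{2r}\quad\text{for even }b,
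$$
and summing over $s\in\det(\Gamma)$ gives Theorem \ref{thm:HK}. For K3 surfaces $\Or(\Lambda)=\{\pm1\}\times\Gamma$, so conjugacy under $\Gamma$ and under $\Or(\Lambda)$ agree. Moreover $b=22$, and $r=2$ because $\Gamma$ contains the reflections in vectors of square $-2$. This gives Theorem \ref{thm:K3}.
\end{proof}

\begin{lemma}\label{lem:two}
Let $f$ be an automorphism of a K3 surface $X$ such that $\delta=\delta(f)$ is not a root of unity. Then $\lambda(f)>1$, and up to isomorphism there are exactly two pairs of the same type as $(X,f)$. They act on $H^{2,0}$ by $\delta$ and by $\bar\delta$.
\end{lemma}
\begin{proof}
Kronecker's theorem gives $\lambda(f)>1$, and by Lemma \ref{lem:structure}(a) the eigenvalue $\delta$ is simple. Any pair $(X',f')$ of the same type has $\delta(f')\in\{\delta,\bar\delta\}$, and the second value is attained on the complex conjugate of $X$. It thus suffices to show that $\delta(f')=\delta$ implies $(X',f')\cong(X,f)$.

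Let $\varphi\colon H^2(X,\Z)\to H^2(X',\Z)$ be an isometry with $\varphi f^*=f'^*\varphi$. It matches the $\delta$-eigenlines, so it is a Hodge isometry. The group generated by $-1$ and the reflections in the $(-2)$-classes of $\NS(X')$ contains a unique element $w$ such that $w\varphi$ maps the K\"ahler cone of $X$ to that of $X'$ \cite[Ch.~8]{HuyK3}. The conjugate $f'^*w(f'^*)^{-1}$ has the same property, so $w$ commutes with $f'^*$. By the Torelli theorem $w\varphi$ is induced by an isomorphism. That isomorphism intertwines $f$ and $f'$, because automorphisms of K3 surfaces act faithfully on $H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
For a generic class, $e^{i\theta}$ is a conjugate of $\lambda$, and so is not a root of unity. By Lemma \ref{lem:two}, Proposition \ref{prop:dictionary}, and Theorem \ref{thm:lattice}, the number of pairs in $\cP(T)$ with $\det f^*=s$ and $\arg\delta(f)\in[\alpha,\beta]\subset[0,\pi]$ is therefore
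$$
\frac{\li(T^{20})}{4\pi}\int_\alpha^\beta\Bigl(19+s\,\frac{\sin19\theta}{\sin\theta}\Bigr)d\theta+O(T^{20-c}),
$$
and likewise for $[-\beta,-\alpha]$. Summing over $s$ gives (a) and (d). The total for a given $s$ is $\frac12(19+s)\li(T^{20})+O(T^{20-c})$. For all but $O(T^{20-c})$ of these pairs $f^*$ is generic. By Lemma \ref{lem:structure} and Proposition \ref{prop:dictionary}(b), the Picard number is then $1-s$, and $\lambda(f)$ has degree $21+s$. This proves (b) and (c).
\end{proof}

\section{Projective surfaces}\label{sec:proj}\noindent
For projective K3 surfaces, Theorem \ref{thm:K3} gives only an upper bound. We close with a guess at the truth, based on a heuristic and not on a proof.

Let $\gamma$ be an isometry of Salem type of the K3 lattice, with determinant $1$ and $\lambda(\gamma)\leq T$. The integer $|\det(1-\gamma)|$ is $O(T)$, and it is a square; cf.\ \cite{GM}. It can thus take only $O(T^{1/2})$ values, and one might expect the value $0$ to occur with probability about $T^{-1/2}$. When it does, $\gamma$ typically fixes a sublattice of rank $2$. If that sublattice is positive definite, then it is the transcendental lattice of a projective K3 surface, and $\gamma$ comes from an automorphism provided that it preserves a chamber of the positive cone.

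\begin{question}
Is the number of types with $1<\lambda\leq T$ that occur on projective K3 surfaces equal to $T^{39/2+o(1)}$? Do almost all of them occur on surfaces of Picard number $20$?
\end{question}

\end{document}
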